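\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs,indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\toP}{\stackrel{p}{\rightarrow}}
\newcommand{\tof}{\stackrel{f}{\rightarrow}}

\title{A Short Proof of the Diffusion Limit for Load Balancing\\ with Individually Heterogeneous Servers}
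\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the diffusion limit of B\"uke, Mukhopadhyay and Tekin for Join-the-Shortest-Queue (JSQ) systems in which every server has its own service rate and ties are broken by a general rule. The original proof combines a coupling, fixed-point theorems for measure-valued equations, and a comparison of paths under Skorokhod time changes. Ours uses none of these. We attach a Poisson clock to each server and count the rings at servers that do not hold exactly one job. Through the one-dimensional reflection map, this single increasing process controls the whole state. One application of Gronwall's inequality then gives tightness at all queue levels, and a second shows that the limiting equations have only one solution. We also show that joint convergence with the driving noise, which the original proof takes as given, is automatic when the other hypotheses hold jointly.
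\end{abstract}

\section{Introduction}\label{sec:intro}

A data center spreads its incoming jobs over many servers, each with a queue of its own, and the delays that users see depend on how this is done. The benchmark is the Join-the-Shortest-Queue (JSQ) policy, whose optimality for identical servers goes back to Winston \cite{Win77} and Weber \cite{Web78}. The survey \cite{vdB22} describes this policy and its scalable relatives.

Large systems are often studied in the regime of Halfin and Whitt \cite{HW81}, in which $n$ servers have spare capacity of order $n^{1/2}$. For identical servers, Eschenfeldt and Gamarnik \cite{EG18} showed that the scaled JSQ occupancy process converges to a reflected diffusion. Mukherjee et al.\ \cite{MBLW16} found the same limit for policies that use less information, and Braverman \cite{Bra20} justified the steady-state approximation. You \cite{You26} recently extended the stationary results to a broad class of policies that give priority to idle servers.

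When service rates differ, it matters which servers are idle and which have jobs waiting. For a shared queue, Atar \cite{Ata08} obtained diffusion limits with random individual rates. B\"uke and Qin \cite{BQ23} treated general routing rules through the fairness process, which splits cumulative idleness by service rate. For dedicated queues, Bhambay et al.\ \cite{BBM25} derived the diffusion limit of speed-aware JSQ with finitely many server pools, and Liu and Ying \cite{LY25} proved steady-state delay bounds with individual rates.

The closest work to ours is that of B\"uke, Mukhopadhyay and Tekin \cite{BMT26}. Their main result, Theorem~4.1 there, is a diffusion limit for JSQ with individual rates and a general tie-breaking rule. In the limit, a reflected equation for the idle servers is coupled to infinitely many measure-valued equations for the longer queues. The rule appears only through a fairness process and a routing measure. We know of no proof other than theirs.

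In this paper, we prove that theorem again by an elementary argument, which is contained in Section~\ref{sec:limits}. No result of \cite{BMT26} or of any other paper on load balancing is used. We do not revisit the stationary results of \cite{BMT26}, or the computation of the two policy-dependent limits for particular rules.

\subsection{Contributions}

\begin{enumerate}
\item[(C1)] \textbf{One counting process for all queue levels}\\
Almost every server holds exactly one job, so almost every ring of a service clock creates an idle server. We collect the remaining rings in an increasing process $R^n$. Its rate is proportional, up to constants, to the number of exceptional servers, and the reflection map bounds that number in terms of $R^n$. This closes a Gronwall inequality. The increments of $R^n$ and of the regulator also dominate those of every measure-valued coordinate, which gives tightness.

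\item[(C2)] \textbf{A limit theorem without fixed points or time changes}\\
Tightness supplies a solution of the limiting equations, so only uniqueness has to be proved. The fairness process is needed only at almost every time, so its jumps never have to be aligned.

\item[(C3)] \textbf{Automatic joint convergence with the noise}\\
The proof in \cite{BMT26} starts from the joint convergence of the policy-dependent processes and the driving martingales. Proposition~\ref{prop:joint} shows that the martingales can be left out of this hypothesis.
\end{enumerate}

Section~\ref{sec:notation} fixes notation and states the standard facts we use. Section~\ref{sec:model} describes the model, Section~\ref{sec:main} states the results, and Section~\ref{sec:limits} proves the diffusion limit. Appendix~\ref{app:complements} proves two complements that this proof does not need, and Appendix~\ref{app:map} shows how the steps fit together.

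\section{Notation}\label{sec:notation}

Service rates lie in $\SSS=[\mu_{\min},\mu_{\max}]$, where $0<\mu_{\min}\le 1\le\mu_{\max}<\infty$. The finite nonnegative measures and the finite signed measures on $\SSS$ form the spaces $\cM_f$ and $\cM_s$. We write $\langle f,\gamma\rangle=\int f\,d\gamma$, $\iota(\mu)=\mu$, and $\II(\cdot)$ for an indicator. Let $\LL$ be the set of $1$-Lipschitz functions from $\SSS$ to $[-1,1]$, and let
\[
\|\gamma\|=\sup_{f\in\LL}|\langle f,\gamma\rangle|
\]
be the Kantorovich--Rubinstein norm. On $\cM_f$ this norm equals the total mass and metrizes weak convergence, and closed bounded subsets of $\cM_f$ are compact. Put $\kappa=1+\mu_{\max}$. If $f\in\LL$, then $f\iota/\kappa\in\LL$, so
\begin{equation}\label{eq:mult}
|\langle f\iota,\gamma\rangle|\le\kappa\|\gamma\|\qquad\text{for all } f\in\LL,\ \gamma\in\cM_s.
\end{equation}

For a real or measure-valued path $y$, the supremum of its norm on $[0,t]$ is $|y|_t^*$. Spaces of c\`adl\`ag paths carry the Skorokhod $J_1$ topology, and countable products carry the product topology. Convergence in $J_1$ implies convergence at all but countably many times, and it is locally uniform if the limit is continuous. The symbols $\Rightarrow$ and $\toP$ denote convergence in distribution and in probability. A sequence of processes is \emph{$C$-tight} if it is tight and all its limit points have continuous paths.

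Besides the inequalities of Doob and Gronwall, the theorems of Prokhorov and Skorokhod, and the functional central limit theorem for Poisson processes, the proof uses three textbook facts.

\begin{enumerate}
\item[(F1)] \emph{Reflection} \cite[Theorem~6.1]{CY01}. Let $y$ be c\`adl\`ag with $y(0)\le0$, and put $\psi(y)(t)=\sup_{s\le t}y(s)^+$. Then $u=\psi(y)$ is the unique nondecreasing c\`adl\`ag function with $u(0)=0$, $y-u\le 0$ and $\int_0^\infty\II(y-u<0)\,du=0$. Moreover, $|\psi(y)-\psi(y')|_t^*\le|y-y'|_t^*$.

\item[(F2)] \emph{$C$-tightness} \cite[Sections~3.7 and~3.10]{EK86}. C\`adl\`ag processes $y^n$ with values in $\RR$ or $\cM_f$ are $C$-tight if and only if, for every $T$, the variables $|y^n|_T^*$ are tight and the modulus of continuity $w_T$ on $[0,T]$ satisfies $\lim_{\delta\to0}\limsup_n\PP(w_T(y^n,\delta)>\epsilon)=0$ for every $\epsilon>0$.

\item[(F3)] \emph{Transfer} \cite[Theorem~6.10]{Kal02}. Let $\Theta'$, $V'$ and $\Theta$ be random elements of Polish spaces, with $\Theta$ distributed as $\Theta'$. Then an extension of the probability space of $\Theta$ carries a $V$ such that $(\Theta,V)$ is distributed as $(\Theta',V')$.
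\end{enumerate}

\section{The Model and Related Stochastic Processes}\label{sec:model}

The $n$th system has $n$ servers, and server $k$ holds $q_k^n(t)$ jobs at time $t$. The service rates $\mu_k^n\in\SSS$ and the initial queue lengths may be random. They are $\cF_0^n$-measurable, where $(\cF_t^n)$ is the filtration of the system. Jobs arrive at the points of a process $A^n$ and join a shortest queue. Ties are broken by any rule that keeps the queue lengths adapted; we fix the rule and omit it from the notation.

As in \cite{BQ23,BMT26}, exponential service is generated by potential departure processes $S_1^n,\dots,S_n^n$. We call a point of $S_k^n$ a \emph{ring} at server $k$. It removes one job from that server if there is one. Given $\cF_t^n$, the increments of $A^n,S_1^n,\dots,S_n^n$ after time $t$ are independent Poisson processes with rates $n\lambda^n,\mu_1^n,\dots,\mu_n^n$.

The scaled state consists of
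\[
X_1^n(t)=-n^{-1/2}\sum_{k=1}^n\II(q_k^n(t)=0)
\quad\text{and}\quad
\xi_i^n(t)=n^{-1/2}\sum_{k=1}^n\II(q_k^n(t)\ge i)\,\delta_{\mu_k^n},\quad i\ge2 .
\]
We put $\bxi^n=(\xi_i^n:i\ge2)$, $X_2^n=\|\xi_2^n\|$ and $\bar\mu^n=n^{-1}\sum_k\mu_k^n$.

\begin{assumption}\label{asm}
The numbers $\varsigma^n=n^{1/2}(1-\lambda^n)$ converge to some $\varsigma\in\RR$. The random elements $\nu^n=n^{1/2}(\bar\mu^n-1)$, $X_1^n(0)$ and $\bxi^n(0)$ converge in distribution to $\nu$, $X_1(0)$ and $\bxi(0)$.
\end{assumption}

This assumption is in force throughout. It is a part of Assumptions~3.1 and~3.3 of \cite{BMT26}. We do not need their conditions on the sign of $\varsigma$, the moments of $\nu^n$, or the empirical distribution of the rates.

The noise that drives the system is
\[
W^n(t)=(2n)^{-1/2}\Big(A^n(t)-\sum_{k=1}^nS_k^n(t)-n(\lambda^n-\bar\mu^n)t\Big).
\]
Given $\cF_t^n$, its increments after time $t$ are those of a centered and scaled difference of two independent Poisson processes with rates $n\lambda^n$ and $n\bar\mu^n$. Since $\lambda^n\to1$ and $\bar\mu^n\toP1$, the functional central limit theorem gives
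\begin{equation}\label{eq:fclt}
\EE\big[\Psi\big(W^n(t+\cdot)-W^n(t)\big)\,\big|\,\cF_t^n\big]\toP\EE[\Psi(B)]
\end{equation}
for every $t\ge 0$ and every bounded continuous $\Psi$, where $B$ is a standard Brownian motion. In particular, $W^n\Rightarrow B$.

Two processes describe the tie-breaking rule. The first concerns the idle servers. The cumulative idleness and its rate-weighted version are
\[
I^n(t)=-\int_0^tX_1^n(s)\,ds
\quad\text{and}\quad
J^n(t)=n^{-1/2}\sum_{k=1}^n\mu_k^n\int_0^t\II(q_k^n(s)=0)\,ds .
\]
The \emph{fairness process} takes values in the probability measures on $\SSS\cup\{0\}$. It equals $\delta_0$ while $I^n(t)=0$, and afterwards
\[
\eta^n(t)=\frac{n^{-1/2}}{I^n(t)}\sum_{k=1}^n\delta_{\mu_k^n}\int_0^t\II(q_k^n(s)=0)\,ds .
\]
For $\epsilon>0$, let $\tau_\epsilon^n=\inf\{t:I^n(t)>\epsilon\}$. The shifted process $\cS_\epsilon\eta^n$ equals $\delta_0$ before $\tau_\epsilon^n$ and $\eta^n$ from then on.

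\begin{definition}[\cite{BQ23,BMT26}]\label{def:fair}
Let $\eta$ be a left-continuous process of probability measures on $\SSS\cup\{0\}$. We write $\eta^n\tof\eta$ if, for each $\epsilon>0$, there is a random time $\tau_\epsilon$ such that $\tau_\epsilon^n\Rightarrow\tau_\epsilon$ and $\cS_\epsilon\eta^n\Rightarrow\cS_\epsilon\eta$. Here $\cS_\epsilon\eta$ equals $\delta_0$ before $\tau_\epsilon$ and $\eta$ from then on.
\end{definition}

We use the $J_1$ convergence of the shifted paths only through convergence at all but countably many times, so it does not matter whether they are taken right- or left-continuous. We have $J^n=\langle\iota,\eta^n\rangle I^n$, and $I^n\le\epsilon$ before $\tau_\epsilon^n$. Hence
\begin{equation}\label{eq:fair}
\mu_{\min}I^n\le J^n\le\mu_{\max}I^n
\quad\text{and}\quad
\big|J^n-\langle\iota,\cS_\epsilon\eta^n\rangle I^n\big|\le\mu_{\max}\epsilon .
\end{equation}

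The second process concerns the busy servers. Let $n^{1/2}U^n(t)$ be the number of arrivals in $(0,t]$ that find no idle server, and let $\tilde\mu_j^n$ be the rate of the server that receives the $j$th such arrival. The scaled \emph{routing process} is
\[
\alpha^n(u)=n^{-1/2}\int_0^{n^{1/2}u}\delta_{\tilde\mu^n_{\lceil v\rceil}}\,dv,\qquad u\ge0,
\]
which is written $\hat\alpha_1^{\pi,n}(n^{1/2}\cdot)$ in \cite{BMT26}. The measure $\alpha^n(U^n(t))$ has one atom of mass $n^{-1/2}$ for each such arrival up to time $t$. Since $\|\alpha^n(u)-\alpha^n(v)\|=|u-v|$, every limit of $\alpha^n$ is $1$-Lipschitz.

\section{Main Results}\label{sec:main}

We state the results here and prove them in Section~\ref{sec:limits} and Appendix~\ref{app:complements}. The limiting equations are
\begin{align}
X_1(t)&=X_1(0)-(\varsigma+\nu)t+\sqrt2\,W(t)-\langle\iota,\eta(t)\rangle\int_0^tX_1(s)\,ds+\int_0^t\langle\iota,\xi_2(s)\rangle\,ds-U(t),\label{eq:X}\\
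\langle f,\xi_i(t)\rangle&=\langle f,\xi_i(0)\rangle+\II(i=2)\langle f,\alpha(U(t))\rangle-\int_0^t\langle f\iota,\xi_i(s)-\xi_{i+1}(s)\rangle\,ds,\label{eq:xi}
\end{align}
for all $t\ge0$, $i\ge2$ and $f\in\LL$, together with
\begin{equation}\label{eq:refl}
X_1\le0,\qquad U\text{ is nondecreasing},\qquad U(0)=0,\qquad\int_0^\infty\II(X_1(s)<0)\,dU(s)=0 .
\end{equation}
By linearity, \eqref{eq:xi} then holds for every Lipschitz $f$. A \emph{solution} is a c\`adl\`ag triple $(X_1,U,\bxi)$, with each $\xi_i$ taking values in $\cM_s$, that satisfies \eqref{eq:X}--\eqref{eq:refl} and, for some $\rho\in(0,1)$,
\begin{equation}\label{eq:class}
\sum_{i\ge2}\rho^i|\xi_i|_T^*<\infty\qquad\text{for all }T .
\end{equation}
This is the weighted norm in which \cite{BMT26} solves the equations. We collect the initial data and the policy-dependent processes in
\[
\Theta^n=\big(\nu^n,\,X_1^n(0),\,\bxi^n(0),\,\alpha^n,\,(\cS_{1/m}\eta^n)_{m\ge1}\big),
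\]
and we let $\Theta$ be the vector formed in the same way from their limits.

\begin{theorem}[{\cite[Theorem~4.1]{BMT26}}]\label{thm:main}
Let $\eta^n\tof\eta$ and $\alpha^n\Rightarrow\alpha$ jointly, in the sense that
\begin{equation}\label{eq:joint}
(\Theta^n,W^n)\Rightarrow(\Theta,W)
\end{equation}
for a standard Brownian motion $W$, which may depend on $\eta$ and $\alpha$. Then almost surely \eqref{eq:X}--\eqref{eq:refl} have exactly one solution $(X_1,U,\bxi)$. It is continuous, each $\xi_i$ is nonnegative, and
\[
(X_1^n,U^n,\bxi^n)\Rightarrow(X_1,U,\bxi).
\]
\end{theorem}

Condition \eqref{eq:joint} is the meaning given to joint convergence in \cite[Remark~4.3 and Section~6.3]{BMT26}. The noise there is the arrival martingale minus the martingale of actual departures. It differs from $\sqrt2\,W^n$ by a term that vanishes by Lemma~\ref{lem:bound} below, applied with $g(\mu,q)=\II(q=0)$.

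One could also read the hypothesis as saying only that the convergences in Assumption~\ref{asm} and Definition~\ref{def:fair} hold together with that of $\alpha^n$, with no mention of the noise. The theorem holds under this reading as well.

\begin{proposition}\label{prop:joint}
Suppose that $\Theta^n\Rightarrow\Theta$ jointly with $\tau_\epsilon^n\Rightarrow\tau_\epsilon$ for all rational $\epsilon>0$. Then \eqref{eq:joint} holds for a standard Brownian motion $W$ on an extension of the probability space of these limits.
\end{proposition}

Finally, \eqref{eq:class} is no restriction for nonnegative measures, so the solution is also unique among all nonnegative ones.

\begin{lemma}\label{lem:class}
If c\`adl\`ag paths $\xi_i$ with values in $\cM_f$ satisfy \eqref{eq:xi}, with $\bxi(0)$ as in Assumption~\ref{asm}, then they satisfy \eqref{eq:class}.
\end{lemma}

\section{Process-Level Limits by Tightness and Uniqueness}\label{sec:limits}

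We first recall the earlier proofs. Eschenfeldt and Gamarnik \cite{EG18} truncate the queues, construct a continuous solution map, and then remove the truncation. B\"uke, Mukhopadhyay and Tekin \cite{BMT26} replace the truncation by a bound that comes from a coupling with an auxiliary queue. They construct the solution by two contraction arguments in weighted norms. Because the fairness process is singular, they then estimate the distance between the scaled system and the solution directly, after a Skorokhod time change.

We follow instead the classical method of tightness and uniqueness \cite{EK86}, with the limit points placed on one space as in Yamada and Watanabe \cite{YW71}. Several ingredients are borrowed. Applying the reflection map to $X_1+U$ is due to \cite{EG18}. Weighting the levels by $\rho^i$, and the estimate \eqref{eq:fair}, are taken from \cite{BMT26}. Potential departures are used to bound idleness in \cite{BQ23,BMT26}, and martingale bounds combined with Gronwall's inequality are standard for many-server queues \cite{PTW07}. What shortens the proof is the identity \eqref{eq:key} and the repeated use of its last term.

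\subsection{Uniqueness of Solutions to the Limiting Equations}

\begin{lemma}\label{lem:unique}
For each realization of $(\nu,X_1(0),\bxi(0),W,\eta,\alpha)$ with $\alpha$ $1$-Lipschitz, there is at most one solution.
\end{lemma}

\begin{proof}
Let $(X_1,U,\bxi)$ and $(X_1',U',\bxi')$ be solutions, and choose $\rho$ so that both satisfy \eqref{eq:class}. Put $Y=X_1+U$, $Y'=X_1'+U'$, $\zeta_i=\xi_i-\xi_i'$ and
\[
d(t)=|X_1-X_1'|_t^*+\sum_{i\ge2}\rho^{i-2}|\zeta_i|_t^*<\infty .
\]
Subtract the two copies of \eqref{eq:X}. Since $0\le\langle\iota,\eta\rangle\le\kappa$, the bound \eqref{eq:mult} gives $|Y-Y'|_t^*\le\kappa\int_0^td(s)\,ds$. By (F1), $U=\psi(Y)$ and $U'=\psi(Y')$, so
\[
|U-U'|_t^*\le\kappa\int_0^td(s)\,ds
\quad\text{and}\quad
|X_1-X_1'|_t^*\le2\kappa\int_0^td(s)\,ds .
\]
Subtracting the two copies of \eqref{eq:xi} and taking the supremum over $f\in\LL$ gives
\begin{equation}\label{eq:zeta}
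|\zeta_i|_t^*\le\II(i=2)\,|U-U'|_t^*+\kappa\int_0^t\big(|\zeta_i|_s^*+|\zeta_{i+1}|_s^*\big)\,ds .
\end{equation}
Summing with the weights $\rho^{i-2}$, we get $d(t)\le\kappa(4+\rho^{-1})\int_0^td(s)\,ds$. Gronwall's inequality gives $d=0$, and then $U=U'$.
\end{proof}

\subsection{Martingale Representations and Stochastic Boundedness}

For a bounded Borel function $g$ of a service rate and a queue length, define the martingale
\[
M_g^n(t)=n^{-1/2}\sum_{k=1}^n\int_0^tg\big(\mu_k^n,q_k^n(s-)\big)\,\big(dS_k^n(s)-\mu_k^n\,ds\big).
\]
Let $n^{1/2}R^n(t)$ be the number of rings in $(0,t]$ that find a server not holding exactly one job. With $g_0(\mu,q)=\II(q\ne1)$,
\begin{equation}\label{eq:R}
R^n(t)=J^n(t)+\int_0^t\langle\iota,\xi_2^n(s)\rangle\,ds+M_{g_0}^n(t).
\end{equation}
The number of idle servers falls by one at each arrival not counted by $U^n$, and rises by one at each ring not counted by $R^n$. Also, $U^n$ jumps only at times when $X_1^n=0$. Therefore, using (F1),
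\begin{equation}\label{eq:key}
U^n=\psi(Y^n),\quad\text{where}\quad
Y^n(t):=X_1^n(t)+U^n(t)=X_1^n(0)-(\varsigma^n+\nu^n)t+\sqrt2\,W^n(t)+R^n(t).
\end{equation}
Let
\[
Z^n(t)=\sup_{s\le t}\big(|X_1^n(s)|+X_2^n(s)\big),
\]
so that $n^{1/2}Z^n(t)$ is the largest number of servers not holding exactly one job at any time in $[0,t]$.

\begin{lemma}\label{lem:bound}
For every $T$, the sequence $Z^n(T)$ is tight, and $|M_g^n|_T^*\toP0$ whenever $g(\cdot,1)=0$.
\end{lemma}

\begin{proof}
Only arrivals counted by $U^n$ can increase $X_2^n$, so $X_2^n\le X_2^n(0)+U^n$. By \eqref{eq:key}, $U^n(t)\le|Y^n|_t^*$ and $|X_1^n|_t^*\le2|Y^n|_t^*$. Hence
\[
Z^n(t)\le X_2^n(0)+3|Y^n|_t^* .
\]
Let $\EE_0$ be a regular version of the expectation given $\cF_0^n$. Doob's inequality gives $\EE_0|\sqrt2\,W^n|_T^*\le2\sqrt{(\lambda^n+\bar\mu^n)T}$. The process $R^n$ is nondecreasing, and \eqref{eq:R} gives $\EE_0R^n(t)\le\mu_{\max}\int_0^t\EE_0Z^n(s)\,ds$. Thus, for $t\le T$,
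\[
\EE_0Z^n(t)\le H^n+3\mu_{\max}\int_0^t\EE_0Z^n(s)\,ds,
\]
where
\[
H^n=X_2^n(0)+3|X_1^n(0)|+3T|\varsigma^n+\nu^n|+6\sqrt{(\lambda^n+\bar\mu^n)T}.
\]
Since $Z^n\le n^{1/2}$, Gronwall's inequality applies and gives $\EE_0Z^n(T)\le e^{3\mu_{\max}T}H^n$. If $g(\cdot,1)=0$, Doob's inequality also gives
\[
\EE_0\big(|M_g^n|_T^*\big)^2\le\frac4n\,\EE_0\sum_{k=1}^n\mu_k^n\int_0^Tg\big(\mu_k^n,q_k^n(s)\big)^2\,ds
\le\frac{4\mu_{\max}T\sup g^2}{n^{1/2}}\,\EE_0Z^n(T).
\]
The sequence $H^n$ is tight by Assumption~\ref{asm}, so both claims follow from the conditional Markov inequality.
\end{proof}

\subsection{Convergence of the Scaled Processes}

\begin{lemma}\label{lem:tight}
The sequences $W^n$, $J^n$, $X_1^n$, $U^n$ and $\xi_i^n$, $i\ge2$, are $C$-tight.
\end{lemma}

\begin{proof}
For $W^n$ this follows from \eqref{eq:fclt}. The first two terms on the right of \eqref{eq:R} start at $0$ and are Lipschitz on $[0,T]$ with constant $\mu_{\max}Z^n(T)$. By Lemma~\ref{lem:bound} and (F2), $J^n$ and $R^n$ are $C$-tight. By \eqref{eq:key} and (F1), so are $Y^n$, $U^n$ and $X_1^n$. Each jump of $\xi_i^n$ has norm $n^{-1/2}$ and is counted by $U^n$ or by $R^n$. Hence, for $s\le t\le T$,
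\[
\|\xi_i^n(t)-\xi_i^n(s)\|\le(U^n+R^n)(t)-(U^n+R^n)(s)
\quad\text{and}\quad
\|\xi_i^n(t)\|\le Z^n(T),
\]
and (F2) applies again.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $(\Theta^n,W^n,X_1^n,U^n,J^n,\bxi^n)\Rightarrow(\Theta,W,X_1,U,J,\bxi)$ along a subsequence, where the limit is defined on a space that also carries $\eta$. Then almost surely $(X_1,U,\bxi)$ is a solution.
\end{lemma}

\begin{proof}
Put $I(t)=-\int_0^tX_1(s)\,ds$ and $c_m=\langle\iota,\cS_{1/m}\eta\rangle$. The assertions in Steps 1--3 concern only the law of the limit vector. In proving them we may therefore assume, by Skorokhod's theorem, that the convergence is almost sure. It is then locally uniform for $\alpha^n$ and for the processes in Lemma~\ref{lem:tight}.

\emph{Step 1: the idle servers.} Substitute \eqref{eq:R} into \eqref{eq:key} and let $n\to\infty$. The martingale vanishes by Lemma~\ref{lem:bound}. We obtain \eqref{eq:X} with $J(t)$ in place of $\langle\iota,\eta(t)\rangle I(t)$. We also obtain $U=\psi(X_1+U)$, which gives \eqref{eq:refl} by (F1).

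\emph{Step 2: the longer queues.} The event $\{Z^n(T)<n^{1/2}\}$ has probability tending to one. On it, some server holds at most one job at each time in $[0,T]$, so every arrival counted by $U^n$ joins a server with exactly one job. Fix $i\ge2$ and $f\in\LL$, and let $g(\mu,q)=f(\mu)\II(q=i)$. A ring changes $\xi_i^n$ precisely when it finds $i$ jobs at its server. So on this event, for $t\le T$,
\[
\langle f,\xi_i^n(t)\rangle=\langle f,\xi_i^n(0)\rangle+\II(i=2)\langle f,\alpha^n(U^n(t))\rangle-\int_0^t\langle f\iota,\xi_i^n(s)-\xi_{i+1}^n(s)\rangle\,ds-M_g^n(t).
\]
Since $g(\cdot,1)=0$, the martingale vanishes, and the limit is \eqref{eq:xi}. One null set serves for all $f$, because $\LL$ is separable in the uniform norm. The bound $\|\xi_i^n\|\le\|\xi_2^n\|$ also passes to the limit and gives \eqref{eq:class}.

\emph{Step 3: the weighted idleness.} Letting $n\to\infty$ in \eqref{eq:fair} shows that, for almost every $t$,
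\begin{equation}\label{eq:fairlim}
\mu_{\min}I(t)\le J(t)\le\mu_{\max}I(t)
\quad\text{and}\quad
|J(t)-c_m(t)I(t)|\le\mu_{\max}/m\quad\text{for all }m .
\end{equation}

\emph{Step 4: the fairness process.} Return to the space that carries $\eta$. It remains to show that $J(t)=\langle\iota,\eta(t)\rangle I(t)$. Take a time $t$ at which \eqref{eq:fairlim} holds. If $I(t)=0$, both sides vanish. Otherwise $J(t)>0$, so $c_m(t)\ne0$ for all large $m$. By Definition~\ref{def:fair}, $c_m(t)$ is either $0$ or $\langle\iota,\eta(t)\rangle$. Letting $m\to\infty$ in \eqref{eq:fairlim} therefore gives the identity at $t$. Both sides are left-continuous and vanish at $0$, so it holds for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:joint} and Lemma~\ref{lem:tight}, the vector $(\Theta^n,W^n,X_1^n,U^n,J^n,\bxi^n)$ is tight. Take any two of its limit points. By (F3), we can realize both on one extension of the space that carries $\eta$ and $(\Theta,W)$, with $(\Theta,W)$ as their first two coordinates. By Lemma~\ref{lem:limit}, each gives a solution, which is continuous and has nonnegative $\xi_i$. So a solution exists. By Lemma~\ref{lem:unique}, it is unique, and the two triples $(X_1,U,\bxi)$ coincide. Thus the tight sequence $(X_1^n,U^n,\bxi^n)$ has the law of the solution as its only limit point, and it converges to that law.
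\end{proof}

\section{Conclusion}\label{sec:conclusion}

We proved the diffusion limit of \cite{BMT26} from one pathwise identity and two applications of Gronwall's inequality. The bounds and the tightness hold for every tie-breaking rule, and the fairness process enters only to identify the limit of $J^n$. The JSQ rule itself was used only to give priority first to idle servers and then to servers with one job, so the proof covers any policy with these two priorities.

Our estimates grow exponentially with the time horizon and say nothing about stationarity. It would be interesting to know whether the steady-state bounds of \cite{BMT26} have an equally direct proof.

\appendix
\section*{Appendices}

\section{Proofs of the Complements Stated in Section~\ref{sec:main}}\label{app:complements}

\subsection{Proof of Proposition~\ref{prop:joint}}

\begin{proof}
Adjoin the times $\tau_\epsilon^n\in[0,\infty]$, for rational $\epsilon>0$, to the vector in Lemma~\ref{lem:limit}. The enlarged vector is tight. We show that in any limit point, $\Theta$ and the times $\tau_\epsilon$ determine $X_1$, then $U$, and finally $\bxi$ and $W$.

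Since $I^n\to I$ locally uniformly, $\tau_\epsilon<t$ implies $I(t)\ge\epsilon$, and $\tau_\epsilon>t$ implies $I(t)\le\epsilon$. As $I$ is continuous,
\begin{equation}\label{eq:Itau}
I(t)=\sup\{\epsilon:\tau_\epsilon<t\},\qquad\text{with }\sup\emptyset=0 .
\end{equation}

Next we recover $U$ as a local time, by the usual argument behind Tanaka's formula \cite[Chapter~VI]{RY99}. By \eqref{eq:fclt}, $W$ is a Brownian motion in the filtration generated by $(W,X_1,U)$. The process $V=X_1+U-\sqrt2\,W$ is adapted to this filtration. It is locally Lipschitz by Step~1 of Lemma~\ref{lem:limit}, because the increments of $J$ lie between $0$ and $\mu_{\max}$ times those of $I$. For $\delta>0$, It\^o's formula and \eqref{eq:refl} give
\[
\delta e^{X_1(t)/\delta}-\delta e^{X_1(0)/\delta}
=\int_0^te^{X_1(s)/\delta}\big(\sqrt2\,dW(s)+dV(s)\big)-U(t)+\frac1\delta\int_0^te^{X_1(s)/\delta}\,ds .
\]
Let $\delta\to0$. Since $X_1\le0$, the left side tends to $0$ and the first integral is bounded in probability. Hence $\int_0^te^{X_1(s)/\delta}\,ds\toP0$, and this convergence also holds in mean because the integral is at most $t$. By the It\^o isometry and the Lipschitz property of $V$, the first integral then tends to $0$ in probability. Therefore
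\begin{equation}\label{eq:local}
\frac1\delta\int_0^te^{X_1(s)/\delta}\,ds\toP U(t).
\end{equation}

Now use (F3) to realize two limit points with the same $\eta$, $\Theta$ and $(\tau_\epsilon)$. By Lemma~\ref{lem:limit}, each solves \eqref{eq:X}--\eqref{eq:refl} with its own Brownian motion. They have the same $X_1$ by \eqref{eq:Itau}, and the same $U$ by \eqref{eq:local}. Summing \eqref{eq:zeta} with the weights $\rho^{i-2}$ and applying Gronwall's inequality shows that they have the same $\bxi$. By \eqref{eq:X}, they then have the same $W$. So $(\Theta^n,W^n)$ has only one limit law, which proves \eqref{eq:joint}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:class}}

\begin{proof}
Fix $i\ge3$ and $T\ge0$, and let $h(t)=\langle e^{(t-T)\iota},\xi_i(t)\rangle$. By \eqref{eq:xi} and the product rule, $h$ is smooth and
\[
h^{(j)}(t)=\langle\iota^je^{(t-T)\iota},\xi_{i+j}(t)\rangle\ge0\qquad\text{for all }j\ge0 .
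\]
By Bernstein's theorem \cite[Chapter~IV]{Wid41}, a smooth function on $[0,\infty)$ whose derivatives of all orders are nonnegative equals its Taylor series at $0$. The measures $\xi_{i+j}(0)$ are dominated by $\xi_2(0)$, since this is true in each system. Hence
\[
\|\xi_i(T)\|=h(T)=\sum_{j\ge0}\Big\langle e^{-T\iota}\frac{(T\iota)^j}{j!},\,\xi_{i+j}(0)\Big\rangle\le\|\xi_2(0)\| .
\]
Since $\xi_2$ is locally bounded, \eqref{eq:class} holds for every $\rho\in(0,1)$.
\end{proof}

\section{Dependency Map of the Proof}\label{app:map}

\begin{center}
\begin{tabular}{lll}
\toprule
Result & Rests on & Takes the place of, in \cite{BMT26}\\
\midrule
Lemma~\ref{lem:unique} & (F1), Gronwall & Lemmas 6.1--6.3 (fixed points)\\
Lemma~\ref{lem:bound} & \eqref{eq:key}, Doob, Gronwall & Lemmas 3.5 and 6.4 (coupling, martingales)\\
Lemma~\ref{lem:tight} & Lemma~\ref{lem:bound}, \eqref{eq:fclt}, (F2) & Section 6.3 (time-change estimates)\\
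Lemma~\ref{lem:limit} & Lemmas~\ref{lem:bound} and~\ref{lem:tight}, \eqref{eq:fair} & Section 6.3 (time-change estimates)\\
Theorem~\ref{thm:main} & Lemmas~\ref{lem:unique}, \ref{lem:tight} and~\ref{lem:limit}, (F3) & Theorem 4.1\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
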